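\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\bom}{\boldsymbol{\omega}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\SO}{SO}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title[Area excess and mean curvature flow]{Area excess and the convergence of\\
mean curvature flow in hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
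\subjclass[2020]{Primary: 53E10, Secondary: 53C26}
\keywords{mean curvature flow, hyperk\"ahler manifolds, hyper-Lagrangian
submanifolds, {\L}ojasiewicz inequality}

\begin{document}
\maketitle

Kunikawa-Takahashi \cite{KT20} proved that the mean curvature flow carries a
hyper-Lagrangian submanifold of small twistor energy to a complex Lagrangian
one. We give a short proof of their theorem. It rests on an elementary
inequality for a single surface: the area exceeds its calibration lower bound
by at most $\lambda_1^{-1}\int|H|^2$. This replaces all the parabolic estimates
for the complex phase. The proof also shows that the volume bound assumed in
\cite{KT20} is unnecessary.

\section{Introduction}

Let $(M,\bar g)$ be a hyperk\"ahler $4n$-manifold, with parallel orthogonal
complex structures $J_1$, $J_2$ and $J_3=J_1J_2=-J_2J_1$. Put
$\omega_d=\bar g(J_d\cdot,\cdot)$, and collect these forms into one closed
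$\R^3$-valued 2-form
\[
\bom:=(\omega_1,\omega_2,\omega_3).
\]
Each $p\in\S^2\subset\R^3$ gives a complex structure $J_p=\sum_d p_dJ_d$ with
K\"ahler form $\omega_p=\langle p,\bom\rangle$. We assume that $M$ has
\emph{bounded geometry}: its injectivity radius has a positive lower bound, and
its curvature tensor and each covariant derivative of it are bounded. A constant
is said to \emph{depend on $M$} if it depends only on $n$ and these bounds.

Throughout, $L$ is a closed connected $2n$-manifold. For an immersion
$F\colon L\to M$ we write $g$, $d\mu$, $A$ and $H$ for the induced metric, the
volume element, the second fundamental form and the mean curvature vector. The
first positive eigenvalue of $-\Delta_g$ is denoted by $\lambda_1$.

\subsection{Main result}
Following Leung-Wan \cite{LW07}, we call $F$ \emph{hyper-Lagrangian} if there is
a smooth map $\Psi\colon L\to\S^2$, the \emph{complex phase}, such that the
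holomorphic symplectic form of $J_{\Psi(x)}$ vanishes on $T_xL$ for every $x$.
Equivalently,
\begin{equation}\label{HL}
\omega_q|_{T_xL}=0\quad\text{for all $q\in\S^2$ orthogonal to $\Psi(x)$}.
\end{equation}
If $\Psi$ is a constant $p$, then $F$ is \emph{complex Lagrangian} for $J_p$.
The \emph{twistor energy} of \cite{KT20} is
\[
\cT(F):=\int_L|\na\Psi|^2d\mu .
\]

Leung-Wan showed that the mean curvature flow $\p_tF_t=H$ preserves \eqref{HL},
and that the phase $\Psi_t$ of $F_t$ then solves the harmonic map heat equation
for the metrics $g_t$. The pair $(F_t,\Psi_t)$ is called the
\emph{hyper-Lagrangian mean curvature flow} (HLMCF). It is thus just the mean
curvature flow together with its phase, and we shall never use the equation for
$\Psi_t$.

\begin{thm}[Convergence of the HLMCF]\label{main}
Let $M$ be a hyperk\"ahler $4n$-manifold with bounded geometry, and let
$\Lambda_0,\delta_0>0$. There is $\e_0>0$, depending only on $\Lambda_0$,
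$\delta_0$ and $M$, with the following property. If a hyper-Lagrangian immersion
$F_0\colon L\to M$ satisfies
\[
|A|\leq\Lambda_0,\qquad\lambda_1\geq\delta_0,\qquad\cT(F_0)\leq\e_0,
\]
then the HLMCF from $F_0$ exists for all $t\geq0$. Moreover, there are
$p\in\S^2$ and an immersion $F_\infty$, complex Lagrangian for $J_p$, such that
$(F_t,\Psi_t)\to(F_\infty,p)$ in every $C^k$, at an exponential rate independent
of $k$.
\end{thm}

The main theorem of \cite{KT20} is this statement with the further hypothesis
$\Vol(F_0)\leq V_0$, and with $\e_0$ allowed to depend on $V_0$. Their energy gap
theorem follows at once, again with no volume bound.

\begin{cor}[Energy gap]
If $M$ admits no closed immersed complex Lagrangian submanifold, then every
hyper-Lagrangian immersion with $|A|\leq\Lambda_0$ and $\lambda_1\geq\delta_0$
has twistor energy greater than $\e_0$.
\end{cor}

Here is the idea of the proof. Only the case $n=1$ has content. For a surface,
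consider the \emph{area excess}
\[
\cE(F):=\Vol(F)-\Big|\int_LF^*\bom\Big|\geq0 .
\]
The second term is a homotopy invariant, so the mean curvature flow is the
downward gradient flow of $\cE$. If $\cT(F)<8\pi$, then $\Psi$ has degree zero,
and the Poincar\'e inequality for $\Psi$ becomes
\begin{equation}\label{key}
\lambda_1\,\cE(F)\leq\int_L|H|^2d\mu .
\end{equation}
This is a {\L}ojasiewicz inequality with the optimal exponent. It makes $\cE$
decay exponentially, and the rest of the proof uses only general facts about the
mean curvature flow.

\subsection{Examples and relation to other results}

\subsubsection{The proof of Kunikawa-Takahashi}
The argument in \cite{KT20} adapts Li's work \cite{Li12} on the Lagrangian mean
curvature flow. It differentiates $\cT$ in time. The resulting inequality gives
decay only while $\max|\na\Psi|$ is small, so a Bochner formula and smoothing
estimates for $\Psi$ are needed. The eigenvalue and the volume ratio are tracked
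by evolution estimates of their own. Finally, Simon's theorem \cite{Sim83} is
invoked for convergence, and a maximum principle shows that the limiting phase is
unique. None of these steps occurs below, because \eqref{key} needs no pointwise
smallness, and because $p$ is determined by the homology class of $F_0$.

We do keep three devices from \cite{Li12,KT20}: a continuity argument, the passage
from $L^2$ to $C^0$ on a non-collapsed ball, and the control of $|A|$ by the time
integral of $|\na^2H|$.

\subsubsection{Sources of the other ingredients}
The reduction to $n=1$ and the pointwise identity \eqref{pointwise} are due to
Qiu-Sun \cite{QS19}; the identity builds on a formula of \cite{LW07}. We include
short proofs of both. Han-Li \cite{HL05} used the invariance of the symplectic
area to bound the space-time integral of $|H|^2$ in K\"ahler-Einstein surfaces.
Their decay comes from positive scalar curvature, which is not available here.
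See \cite{MR26} for recent work on a calibration energy along the flow.

A spectral inequality in the spirit of \eqref{key} was proved by
Collins-Jacob-Lin \cite[Proposition 3.1]{CJL24}. It bounds the $L^2$-norm of the
K\"ahler form on an almost Lagrangian submanifold by that of $H$, under a
pointwise smallness assumption. Deducing convergence from a gradient inequality
is the method of {\L}ojasiewicz and Simon \cite{Sim83}, although we do not use
Simon's theorem. The interpolation and the final passage to the limit follow
Hamilton \cite{Ham82}.

\subsubsection{Flat tori}
In the flat manifold $\R^2\times\T^2$, take the product of a round circle of
radius $R\geq1$ with a closed geodesic of length one. Then
\[
|A|=R^{-1},\qquad\lambda_1=R^{-2},\qquad\cE=2\pi R,\qquad
\cT=\int_L|H|^2d\mu=2\pi/R ,
\]
so equality holds in \eqref{key}. The flow collapses at time $R^2/2$. Letting
$R\to\infty$, we see that the eigenvalue bound cannot be removed from
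Theorem~\ref{main}.

\subsection{Organization of the paper}
Section 2 reduces the theorem to surfaces and proves \eqref{key}. Section 3
states the standard facts we quote, proves a decay lemma and an interpolation
lemma, and combines them to prove Theorem~\ref{main}.

\section{Hyper-Lagrangian submanifolds}

Let $F$ be hyper-Lagrangian. By \eqref{HL},
\begin{equation}\label{sigma}
F^*\bom=\Psi\,\sigma,\qquad\text{where }\sigma:=\langle\Psi,F^*\bom\rangle .
\end{equation}
For $q\perp\Psi(x)$, the isometry $J_q$ exchanges $T_xL$ and its normal space.
Since $J_{\Psi(x)}$ is a product of two such $J_q$, it preserves $T_xL$. In
particular $\sigma$ is non-degenerate.

\begin{prop}[\cite{QS19}]\label{higher}
If $n\geq2$, then $\Psi$ is constant and $H=0$.
\end{prop}

\begin{proof}
As $\bom$ is closed, $d\Psi\wedge\sigma+\Psi\,d\sigma=0$. The inner product with
the unit vector $\Psi$ gives $d\sigma=0$, and hence $d\Psi\wedge\sigma=0$. In
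dimension at least four, wedging with a non-degenerate 2-form is injective on
1-forms. So $\Psi$ is constant. Then $L$ is a complex submanifold of the K\"ahler
manifold $(M,J_\Psi)$, and is therefore minimal.
\end{proof}

For the rest of this section let $n=1$, and orient $L$ by $\sigma$. Then
\eqref{sigma} reads
\begin{equation}\label{phase}
F^*\bom=\Psi\,d\mu .
\end{equation}
Conversely, \emph{every} immersion of the oriented surface $L$ is
hyper-Lagrangian, with phase defined by \eqref{phase}. Indeed, let $e_1,e_2$ be
an oriented orthonormal tangent frame. The components
$a_d=\bar g(J_de_1,e_2)$ of $\Psi$ are the coordinates of $e_2$ in the orthonormal
basis $J_1e_1,J_2e_1,J_3e_1$ of $e_1^\perp$. Thus $|\Psi|=1$, and \eqref{HL}
follows from \eqref{phase}.

\begin{lem}[cf.\ \cite{QS19}]\label{degree}
We have
\[
\int_L|H|^2d\mu=\cT(F)+8\pi\deg\Psi,\qquad 8\pi|\deg\Psi|\leq\cT(F).
\]
\end{lem}

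\begin{proof}
Fix $x\in L$, and take the frame $e_1,e_2$ parallel at $x$. Rotating
$(J_1,J_2,J_3)$ by a constant element of $\SO(3)$, we may assume
$\Psi(x)=(1,0,0)$. At $x$ we then have $\na a_1=0$ and $e_2=J_1e_1$. The vectors
$e_3:=J_2e_1$ and $e_4:=J_3e_1$ form a normal frame, with $J_2e_2=-e_4$ and
$J_3e_2=e_3$. Write $h^\alpha_{ij}=\bar g(A_{ij},e_\alpha)$. Since $J_d$ is
parallel,
\[
\na_ia_d=\bar g(J_de_1,A_{i2})-\bar g(J_de_2,A_{i1}),
\]
that is, $\na_ia_2=h^3_{i2}+h^4_{i1}$ and $\na_ia_3=h^4_{i2}-h^3_{i1}$. Hence
\[
H^3=\na_2a_2-\na_1a_3,\qquad H^4=\na_1a_2+\na_2a_3 .
\]
Squaring and adding, we obtain
\begin{equation}\label{pointwise}
|H|^2=|\na\Psi|^2+2\Jac\Psi ,
\end{equation}
where $\Jac\Psi=\na_1a_2\na_2a_3-\na_2a_2\na_1a_3$ is the Jacobian of $\Psi$ at
$x$. Both claims now follow from $\int_L\Jac\Psi\,d\mu=4\pi\deg\Psi$ and
$2|\Jac\Psi|\leq|\na\Psi|^2$.
\end{proof}

\begin{dfn}
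The area excess of $F$ is
\[
\cE(F):=\Vol(F)-|v|,\qquad\text{where }v:=\int_LF^*\bom=\int_L\Psi\,d\mu\in\R^3 .
\]
\end{dfn}

By the triangle inequality, $\cE(F)\geq0$, with equality only if
$\Psi\equiv v/|v|$. By Stokes' theorem, $v$ depends only on the homotopy class
of $F$.

\begin{prop}[Gradient inequality]\label{loj}
If $\deg\Psi=0$, then
\[
\lambda_1\,\cE(F)\leq\cT(F)=\int_L|H|^2d\mu .
\]
\end{prop}

\begin{proof}
Put $V=\Vol(F)$. The mean value of $\Psi$ is $v/V$, and $|v|\leq V$. The
Poincar\'e inequality for the components of $\Psi$ gives
\[
\cE(F)=V-|v|\leq V-\frac{|v|^2}{V}
=\int_L\Big|\Psi-\frac vV\Big|^2d\mu\leq\frac{\cT(F)}{\lambda_1}.
\]
The equality $\cT(F)=\int_L|H|^2d\mu$ is Lemma~\ref{degree}.
\end{proof}

\section{Hyper-Lagrangian mean curvature flow}

Until the proof of the theorem we keep $n=1$. Covariant derivatives of $A$ and
$H$ are taken with the connections of $TL$ and $F^*TM$. We abbreviate
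$\|H\|_2=(\int_L|H|^2d\mu)^{1/2}$.

\subsection{Standard facts}
We quote four facts about closed immersed surfaces. They hold in any Riemannian
manifold $M$ of bounded geometry.

\begin{enumerate}
\item[(F1)] (\cite[Section 3]{Smo12}) The mean curvature flow has a unique
maximal smooth solution. It extends past any finite time up to which $|A|$ stays
bounded.

\item[(F2)] (\cite[Section 3]{Smo12}) Along the flow,
$\p_tg=-2\bar g(H,A)$ and $\p_t\,d\mu=-|H|^2d\mu$. Also, with $C$ depending on
$M$,
\begin{align*}
(\p_t-\Delta)|A|^2&\leq C(1+|A|^4),\\
\big|\p_t|A|^2\big|&\leq C|A|\big(|\na^2H|+|H|+|H||A|^2\big).
\end{align*}

\item[(F3)] (\cite[Theorem 3.2]{CY07}) If $|A|\leq K$ along the flow on
$[t-\tau,t]$, then at time $t$ each $|\na^kA|$ is bounded by a constant depending
only on $k$, $K$, $\tau$ and $M$.

\item[(F4)] (\cite[Theorem 2.1]{CY07}) If an immersion has $|A|\leq K$, then the
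injectivity radius of $(L,g)$ has a positive lower bound depending only on $K$
and $M$.
\end{enumerate}

\subsection{The $L^2$-estimate}

\begin{lem}[Decay of the excess]\label{decay}
Let $F_t$, $0\leq t<T$, be a mean curvature flow with $\deg\Psi_0=0$ and
$\lambda_1(g_t)\geq\delta>0$. Then
\[
\int_t^T\|H\|_2^2\,ds\leq\cE(F_t)\leq e^{-\delta t}\,\cE(F_0),\qquad 0\leq t<T .
\]
\end{lem}

\begin{proof}
Both $v$ and $\deg\Psi_t$ are homotopy invariants, so they do not change with
$t$. By (F2) and Proposition~\ref{loj},
\[
\frac{d}{dt}\cE(F_t)=-\|H\|_2^2\leq-\delta\,\cE(F_t).
\]
Integrate, and use $\cE\geq0$.
\end{proof}

\subsection{$C^k$-estimates}

\begin{lem}[Interpolation]\label{interp}
Suppose that an immersion of $L$ satisfies $|\na^jA|\leq K_j$ for all $j\geq0$.
Then
\[
\max_L|\na^kH|\leq C_k\|H\|_2^{1/4},\qquad k\geq0,
\]
where $C_k$ depends only on $k$, $K_0,\dots,K_{2k+1}$ and $M$.
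\end{lem}

\begin{proof}
Put $m_j=\max_L|\na^jH|$, so that $m_j\leq\sqrt2K_j$. The Gauss equation bounds
the curvature of $L$. By (F4) and volume comparison, there is $r_0>0$, depending
on $K_0$ and $M$, such that each ball of radius $r\leq r_0$ in $L$ has area at
least $r^2$. Choose $c>0$ with $\sqrt2cK_0\leq r_0$ and $\sqrt2cK_1\leq1/2$. Then
$|H|\geq m_0/2$ on the ball of radius $cm_0$ about a maximum point of $|H|$.
Therefore
\begin{equation}\label{zero}
\|H\|_2^2\geq c^2m_0^4/4 .
\end{equation}

Next we use Landau's inequality. Let $j\geq1$ and let $e$ be a unit tangent
vector. Taylor's formula for $\na^{j-1}H$, in a parallel frame along the geodesic
tangent to $e$, gives
\[
s\,|\na_e\na^{j-1}H|\leq2m_{j-1}+\tfrac12s^2m_{j+1}\qquad\text{for all }s>0 .
\]
Optimizing in $s$ and summing over an orthonormal basis, we get
$m_j^2\leq8\,m_{j-1}m_{j+1}$. In other words, the sequence $8^{j^2/2}m_j$ is
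log-convex. Hence $m_k^2\leq8^{k^2}m_0m_{2k}$, and \eqref{zero} finishes the
proof.
\end{proof}

\subsection{Convergence of the flow}

\begin{proof}[Proof of Theorem~\ref{main}]
If $n\geq2$, then by Proposition~\ref{higher} the immersion $F_0$ is already
complex Lagrangian and the flow is stationary. So let $n=1$, and take
$\e_0<8\pi$. Lemma~\ref{degree} gives $\deg\Psi_0=0$, and then
Proposition~\ref{loj} gives $\cE(F_0)\leq\e_0/\delta_0$.

\medskip
\textbf{Step 1. (Decay under a priori bounds).}
By (F1), (F2) and the maximum principle, there is $\tau>0$, depending only on
$\Lambda_0$ and $M$, such that the flow exists on $[0,\tau]$ and satisfies there
\begin{equation}\label{initial}
|A|^2\leq\Lambda_0^2+1,\qquad\tfrac12g_0\leq g_t\leq2g_0 .
\end{equation}
Let $[0,T)$ be the largest interval of this form on which the flow exists and
satisfies
\begin{equation}\label{apriori}
|A|^2\leq\Lambda_0^2+2,\qquad\tfrac14g_0\leq g_t\leq4g_0 .
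\end{equation}
Thus $\tau<T\leq\infty$. In Steps 1 and 2, constants depend only on $\Lambda_0$,
$\delta_0$, $M$ and the order $k$ of differentiation. They do not depend on $T$
or $\e_0$.

Recall that
\[
\lambda_1=\inf_{u\text{ non-constant}}\;
\frac{\int_L|\na u|^2d\mu}{\min_{c\in\R}\int_L(u-c)^2d\mu}.
\]
By \eqref{apriori}, passing from $g_0$ to $g_t$ changes each of $|\na u|^2$ and
$d\mu$ by a factor of at most $4$. So $\lambda_1(g_t)\geq\delta_0/64$ on $[0,T)$.
Put $\gamma=\delta_0/512$. H\"older's inequality and Lemma~\ref{decay} give
\[
\int_t^{\min(t+1,T)}\|H\|_2^{1/4}ds
\leq\Big(\int_t^T\|H\|_2^2\,ds\Big)^{1/8}
\leq(\e_0/\delta_0)^{1/8}e^{-\gamma t}.
\]
By (F3), every $|\na^kA|$ is uniformly bounded on $[\tau,T)$, so
Lemma~\ref{interp} applies at these times. Summing over the intervals starting at
$t,t+1,t+2,\dots$, we obtain
\begin{equation}\label{length}
\int_t^T\max_L|\na^kH|\,ds\leq C_k\,\e_0^{1/8}e^{-\gamma t},
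\qquad\tau\leq t<T,\quad k\geq0 .
\end{equation}

\medskip
\textbf{Step 2. (Long-time existence).}
By (F2) and \eqref{apriori},
\[
\big|\p_t|A|^2\big|+|\p_tg|\leq C\big(|H|+|\na^2H|\big).
\]
By \eqref{length}, we can fix $\e_0$ so small that the maximum of the right-hand
side has integral at most $1/2$ over $[\tau,T)$. Integrating from time $\tau$ and
using \eqref{initial}, we find that on $[0,T)$
\[
|A|^2\leq\Lambda_0^2+\tfrac32,\qquad
\tfrac12e^{-1/2}g_0\leq g_t\leq2e^{1/2}g_0 .
\]
These bounds are strictly better than \eqref{apriori}. If $T$ were finite, the
flow would extend past $T$ by (F1), and \eqref{apriori} would persist for a short
time. This contradicts the definition of $T$. Hence $T=\infty$.

\medskip
\textbf{Step 3. (Exponential convergence).}
Constants may now depend on the flow, but not on $t\geq\tau$. By \eqref{length}
with $k=0$, the surfaces stay in a compact subset of $M$. Fix a smooth embedding
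$\iota\colon M\to\R^N$ and put $f_t=\iota\circ F_t$. We have
$\p_tf=d\iota(H)$ and $\p_tg=-2\bar g(H,A)$, and each $\na^jA$ is bounded. So the
Leibniz rule gives
\begin{equation}\label{speed}
|\na^k\p_tf|+|\na^k\p_tg|\leq C_k\sum_{j\leq k}|\na^jH| .
\end{equation}

It remains to replace $\na$ by the fixed Levi-Civita connection $D$ of $g_0$. Put
$B=\na-D$, so that $\p_tB$ is a linear combination of contractions of
$g^{-1}\otimes\na\p_tg$. If $B,\dots,D^{k-1}B$ are bounded uniformly in $t$, then
\begin{equation}\label{compare}
|D^kS|\leq C_k\sum_{j\leq k}|\na^jS|\qquad\text{for any tensor $S$ of a given type}.
\end{equation}
Take $S=\p_tB$. By \eqref{speed} and \eqref{length}, $\max_L|D^k\p_tB|$ is
integrable in time, so $D^kB$ is bounded as well. By induction, \eqref{compare}
holds for every $k$. Now take $S=\p_tf$, to get
\[
\|f_{t'}-f_t\|_{C^k(g_0)}\leq C_ke^{-\gamma t},\qquad t'\geq t\geq\tau .
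\]
Thus $F_t$ converges at rate $e^{-\gamma t}$ in every $C^k$ to a smooth map
$F_\infty$, which is an immersion by \eqref{apriori}. By \eqref{phase}, $\Psi_t$
converges at the same rate to the phase $\Psi_\infty$ of $F_\infty$.

Finally, $\cE(F_\infty)=0$ by Lemma~\ref{decay}. Therefore $\Psi_\infty$ is the
constant
\[
p=\frac{v}{|v|},\qquad v=\int_LF_0^*\bom ,
\]
and $F_\infty$ is complex Lagrangian for $J_p$.
\end{proof}

\begin{thebibliography}{Ham82}

\bibitem[CY07]{CY07}
B.-L. Chen and L. Yin,
\emph{Uniqueness and pseudolocality theorems of the mean curvature flow},
Comm. Anal. Geom. \textbf{15} (2007), 435--490; arXiv:math/0703694.

\bibitem[CJL24]{CJL24}
T. C. Collins, A. Jacob and Y.-S. Lin,
\emph{A convergence result for mean curvature flow of totally real submanifolds},
arXiv:2405.11049.

\bibitem[Ham82]{Ham82}
R. S. Hamilton,
\emph{Three-manifolds with positive Ricci curvature},
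J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem[HL05]{HL05}
X. Han and J. Li,
\emph{The mean curvature flow approach to the symplectic isotopy problem},
Int. Math. Res. Not. (2005), no.~26, 1611--1620; arXiv:math/0411284.

\bibitem[KT20]{KT20}
K. Kunikawa and R. Takahashi,
\emph{Convergence of mean curvature flow in hyper-K\"ahler manifolds},
Pacific J. Math. \textbf{305} (2020), 667--691; arXiv:1808.06997.

\bibitem[LW07]{LW07}
N. C. Leung and T. Y. H. Wan,
\emph{Hyper-Lagrangian submanifolds of hyperk\"ahler manifolds and mean
curvature flow},
J. Geom. Anal. \textbf{17} (2007), 343--364.

\bibitem[Li12]{Li12}
H. Li,
\emph{Convergence of Lagrangian mean curvature flow in K\"ahler-Einstein
manifolds},
Math. Z. \textbf{271} (2012), 313--342; arXiv:0906.5527.

\bibitem[MR26]{MR26}
T. Miura and F. Rupp,
\emph{Calibration energy and mean curvature flow},
arXiv:2606.04586.

\bibitem[QS19]{QS19}
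H. Qiu and L. Sun,
\emph{Mean curvature flow of surfaces in a hyperk\"ahler $4$-manifold},
arXiv:1902.00645.

\bibitem[Sim83]{Sim83}
L. Simon,
\emph{Asymptotics for a class of non-linear evolution equations, with
applications to geometric problems},
Ann. of Math. (2) \textbf{118} (1983), 525--571.

\bibitem[Smo12]{Smo12}
K. Smoczyk,
\emph{Mean curvature flow in higher codimension: introduction and survey},
in Global Differential Geometry, Springer Proc. Math. \textbf{17}, Springer,
2012, 231--274; arXiv:1104.3222.

\end{thebibliography}
\end{document}
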